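\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\D}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\tX}{\tilde X}
\newcommand{\tP}{\tilde P}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Porous media equations and super-Brownian motion]{Super-Brownian limit for Stochastic Porous Media Equations in the critical dimension}
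\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the scaling limit of porous medium-type equations driven by branching space-time white noise $\sqrt u\,dW$ in dimension two. After a logarithmic change of time and mass, the approximations on a lattice of mesh $1/N$ converge to super-Brownian motion. The effective diffusivity is created by the noise and diverges like $(\log N)^{(m-1)/m}$, with an explicit constant. The result holds for every $m\in(1,\infty)$, for arbitrary initial measures, and without weakening the noise.
\end{abstract}

\maketitle

\section{Introduction}
The subject of this article is the porous medium equation with branching noise,
\begin{equation}\label{eq:PME}
dU=\Delta (U^m)\,dt+\sqrt{U}\,dW\quad\text{on }(0,T)\times\T^2,\qquad U\geq0,
\end{equation}
where $m\in(1,\infty)$ and $dW$ is space-time white noise. It is the formal description of a population that branches critically and whose members repel each other at short range \cite{MR93,DGG21}, and it is also called the nonlinear Dawson--Watanabe equation.

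Dimension two is critical: the equation is formally invariant under parabolic rescaling. Already for $m=1$ the solution, super-Brownian motion, is a singular measure \cite{DH79}, so for $m>1$ the term $U^m$ has no evident meaning. We therefore consider, for nonlinearities with $A(r)\sim r^m$ as $r\to\infty$, the discretisation
\begin{equation}\label{eq:main}
dU_N=\Delta_N A(U_N)\,dt+\sqrt{U_N}\,dW_N,\qquad U_N(0)=\xi_N,
\end{equation}
on a lattice of mesh $1/N$. Setting
\begin{equation}\label{eq:L}
L=\frac{\log N}{4\pi},\qquad D_N=L^{\frac{m-1}{m}},
\end{equation}
we prove that $D_NU_N(\cdot/D_N)$ converges in law to the super-Brownian motion
\[
dY=\nu_m\Delta Y\,dt+\sqrt Y\,dW,
\]
where $\nu_m>0$ is explicit and depends on $A$ only through $m$ (Theorem \ref{thm:main}). Thus the noise turns the degenerate nonlinear diffusion into a linear one that is logarithmically superdiffusive. To our knowledge, no scaling limit for \eqref{eq:PME} with $m>1$ and white noise was known in any dimension above one. At the much higher densities of order $L^{1/m}$ we obtain instead a deterministic equation $\D_tv=\Delta F(v)$, with an explicit and uniformly parabolic $F$ (Theorem \ref{thm:hydro}).

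The heuristics are as follows. Measure densities in units of $L^{1/m}$, and suppose that on boxes of side $N^{q-1}$ the average of the nonlinearity is a function $F_q$ of the average density $r$. Linearising the equation, the scales between $q$ and $q+\delta$ carry density fluctuations of variance $\delta r/F_q'(r)$. A Taylor expansion then suggests
\begin{equation}\label{eq:flow}
\D_qF_q=\cQ F_q,\qquad F_0(r)=r^m,\qquad\text{where}\quad \cQ B(r):=\frac{rB''(r)}{2B'(r)},
\end{equation}
and one expects $F=F_1$ and $\nu_m=F_1'(0)$.

The usual stability estimates do not justify this picture. The $L_1$-contraction says nothing about functions that are only weakly close. In the $H^{-1}$-estimate for a difference, the It\^o correction beats the dissipation at small densities. There is also no explicit invariant measure to expand around. We compare the solution instead with linear heat equations driven by its own martingale part. This yields two quadratic identities for the local averages of $U_N$ and $A(U_N)$ (Corollary \ref{cor:facts}). The central observation is that a suitable combination of these identities has a sign, up to cubic errors (Lemma \ref{lem:pointwise}). As a result the averages obey a comparison principle in the variable $q$, and can be trapped between sub- and supersolutions of \eqref{eq:flow}.

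\subsection{Literature}
Our starting point is the work of Dareiotis, Gerencs\'er and Gess \cite{DGG19}. They prove well-posedness of stochastic porous media equations for all $m>1$ and spatially regular noise, reaching square root coefficients when these do not depend on $x$. The equation \eqref{eq:PME} with spatially correlated noise was solved by Fehrman and Gess \cite{FG24}. For white noise, martingale solutions were constructed in dimension one in \cite{DGG21}. None of these results describes what happens in dimension two as the correlation length vanishes.

Critical SPDEs have mostly been studied with a logarithmically small coupling, see for instance \cite{CSZ17,DG22,DG24} for semilinear heat equations. From Dunlap and Gu \cite{DG22} we take the idea that the logarithm of the scale acts as a time in which the effective coefficient solves a nonlinear parabolic equation. At fixed coupling, superdiffusive central limit theorems were proved for Burgers-type equations with a Gaussian invariant measure in \cite{CMT25,CKM26}, and for diffusions in a random drift in \cite{ABK24}. For porous media equations with additive noise, a functional renormalisation group analogous to \eqref{eq:flow} appears in the physics literature, see \cite{BFLR25} and its references. Super-Brownian limits with a logarithmic normalisation are known for the planar voter model \cite{CDP00}, where the drift is linear and the diffusivity is not renormalised.

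Several of our tools adapt classical ideas. Lemma \ref{lem:divcurl} is a stochastic form of the compensated compactness of Murat and Tartar \cite{Mur78,Tar79}, and combining it with monotonicity also goes back to them. Lemma \ref{lem:moments} is a De Giorgi truncation carried out in $H^{-1}$ by means of the obstacle problem. The use of barriers in Section \ref{sec:flux} resembles the treatment of monotone schemes in \cite{BS91}.

\subsection{Notation}
Let $\T^2=\R^2/\Z^2$ and $\T_N=(N^{-1}\Z/\Z)^2$. We write $\int_xf=N^{-2}\sum_{x\in\T_N}f(x)$, and kernels and convolutions in space refer to this measure. The lattice white noise is $W_N(t,x)=N\beta^x(t)$, with independent Wiener processes $\beta^x$. For the four unit vectors $\mathbf e\in\Z^2$ set $\nabla_{\mathbf e}f=N(f(\cdot+\mathbf e/N)-f)$ and $\Delta_N=N\sum_{\mathbf e}\nabla_{\mathbf e}$. Then
\begin{equation}\label{eq:comm}
[\Delta_N,\chi]f:=\Delta_N(\chi f)-\chi\Delta_Nf=f\Delta_N\chi+\sum_{\mathbf e}\nabla_{\mathbf e}\chi\,\nabla_{\mathbf e}f .
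\end{equation}
Let $p_\tau$ be the kernel of $e^{\tau\Delta_N}$. Put $G_\lambda=(\lambda-\Delta_N)^{-1}$, $G=G_1$, and $S_\lambda=\lambda G_\lambda$, so that $S_\lambda$ is a convolution with a probability density. Let $g_\lambda$ be the value at $0$ of the kernel of $G_\lambda$, which is also its maximum. The eigenvalues $\omega_n$ of $-\Delta_N$, $n\in\Z^2\cap(-N/2,N/2]^2$, satisfy $\omega_n\geq16|n|^2$ and $\omega_n=4\pi^2|n|^2(1+O(|n|^2N^{-2}))$. Consequently, for $1\leq\lambda\leq N^2$,
\begin{equation}\label{eq:green}
g_\lambda=\frac1{4\pi}\log\frac{N^2}\lambda+O(1),\qquad
\sum_n\frac{\lambda}{(\lambda+\omega_n)^2}\lesssim1,\qquad
p_\tau\leq p_\tau(0)\lesssim N^2\wedge(1+\tau^{-1}).
\end{equation}
By the Hausdorff--Young inequality, the kernel of $G$ is bounded in $L_r(\T_N)$ uniformly in $N$, for each $r<\infty$. Constants $c,C>0$, and those implicit in $\lesssim$, never depend on $N$, and $N$ is always taken large.

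\section{Formulation and main results}
The exponent $m>1$ and the time horizon $T>0$ are fixed throughout.

\begin{assumption}\label{as:A}
The function $A:[0,\infty)\to[0,\infty)$ is non-decreasing and locally Lipschitz, $A(0)=0$, and $r^{-m}A(r)\to1$ as $r\to\infty$. The initial conditions $\xi_N:\T_N\to[0,\infty)$ are deterministic.
\end{assumption}

Examples are $A(r)=r^m$ and $A(r)=r+r^m$. The system \eqref{eq:main} has a unique non-negative strong solution by the argument of Yamada and Watanabe \cite{YW71}. It does not explode, since its total mass is a Feller diffusion.

Let $\mathcal M$ be the space of finite non-negative measures on $\T^2$ with the weak topology.

\begin{definition}\label{def:SBM}
A super-Brownian motion with diffusivity $\nu>0$ is a continuous $\mathcal M$-valued process $Y$ such that, for all $\phi\in C^\infty(\T^2)$,
\[
Y_t(\phi)-Y_0(\phi)-\int_0^tY_s(\nu\Delta\phi)\,ds
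\]
is a martingale in the filtration of $Y$, with quadratic variation $\int_0^tY_s(\phi^2)\,ds$.
\end{definition}

For every $Y_0\in\mathcal M$ such a process exists and is unique in law \cite[Chapter II]{Per02}. To describe the effective coefficients, set
\[
\psi(p)=mp-\frac{m(m-1)}2\big(1-e^{-2p/m}\big).
\]
Let $F:[0,\infty)\to[0,\infty)$ be the solution of
\begin{equation}\label{eq:F}
rF'(r)=\psi(F(r)),\qquad \lim_{r\to\infty}r^{-m}F(r)=1,
\end{equation}
constructed in Lemma \ref{lem:F}. Its slope at the origin is
\begin{equation}\label{eq:nu}
\nu_m=\exp\Big(\int_0^1\Big(\frac1{\psi(p)}-\frac1p\Big)dp+\int_1^\infty\Big(\frac1{\psi(p)}-\frac1{mp}\Big)dp\Big).
\end{equation}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let Assumption \ref{as:A} hold, let $U_N$ solve \eqref{eq:main}, and define
\[
Y^N_t(\phi)=D_N\int_xU_N(t/D_N,x)\phi(x).
\]
Suppose that $Y_0^N\to Y_0$ in $\mathcal M$. Then $Y^N$ converges in law in $C([0,T];\mathcal M)$ to the super-Brownian motion with diffusivity $\nu_m$ started from $Y_0$.
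\end{theorem}

At high densities the whole function $F$ becomes visible.

\begin{theorem}\label{thm:hydro}
Let Assumption \ref{as:A} hold, and let $\xi_N=L^{1/m}v_0$ with $0\leq v_0\in C^\infty(\T^2)$. Let $v$ be the smooth solution of $\D_tv=\Delta F(v)$, $v(0)=v_0$. Then, for all $t\in[0,T]$ and $\phi\in C^\infty(\T^2)$,
\[
L^{-1/m}\int_xU_N(t/D_N,x)\phi(x)\to\int_{\T^2}v(t,x)\phi(x)\,dx\qquad\text{in }L_2(\Omega).
\]
\end{theorem}

\begin{remark}
No parameter of the dynamics is tuned. Indeed, $\eta_i(t)=U_N(t/N^2,i/N)$ solves
\[
d\eta_i=\sum_{j\sim i}\big(A(\eta_j)-A(\eta_i)\big)dt+\sqrt{\eta_i}\,dB_i
\]
on $(\Z/N\Z)^2$, with independent Wiener processes $B_i$. In these variables Theorem \ref{thm:main} describes a population of mass of order $t$ that spreads in time $t$ over distances of order $t^{1/2}(\log t)^{(m-1)/(2m)}$. The initial mass may sit on a single site. We do not treat other regularisations of the noise, nor dimensions above two.
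\end{remark}

\section{Preliminaries, local averages}

\subsection{The flow of the nonlinearity}
\begin{lemma}\label{lem:F}
The function $F$ is smooth and convex on $[0,\infty)$, with $F(0)=0$, $F'(0)=\nu_m>0$, $rF'\leq mF$, and $(1/F)''>0$ on $(0,\infty)$. For $q>0$, the functions $F_q(r):=qF(q^{-1/m}r)$ satisfy
\begin{equation}\label{eq:Fq}
\D_qF_q=\cQ F_q\in\big[0,\tfrac{m-1}2\big],\qquad r^m\leq F_q(r)\leq r^m+C\big(q\wedge q^{1-1/m}r\big).
\end{equation}
\end{lemma}
\begin{proof}
We have $p\leq\psi(p)\leq mp$, $\psi(p)=p+O(p^2)$ at $0$, and $\psi(p)=mp+O(1)$. Hence \eqref{eq:F} determines $F$ as the inverse of
\[
r(p)=p^{1/m}\exp\Big(-\int_p^\infty\Big(\frac1{\psi(s)}-\frac1{ms}\Big)ds\Big).
\]
As $1/\psi(p)-1/p$ is smooth up to $p=0$, so is $r(p)/p$, and its value there is $1/\nu_m$. Differentiating \eqref{eq:F} gives
\[
2\cQ F=\psi'(F)-1=(m-1)(1-e^{-2F/m})=2\big(F-rF'/m\big).
\]
This proves the convexity and the first part of \eqref{eq:Fq}. The second part follows because $F_q(r)\to r^m$ as $q\to0$ and $F(r)\lesssim r$ for $r\leq1$. Finally, put $\sigma=2F/m$. Using $(2+\sigma)(1-e^{-\sigma})\leq2\sigma$, we get
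\[
\frac{rF^3}{F'}\Big(\frac1F\Big)''=2\psi(F)-F(\psi'(F)-1)=m^2\sigma-\frac{m(m-1)}2(2+\sigma)(1-e^{-\sigma})\geq m\sigma.\qedhere
\]
\end{proof}

\subsection{Moment bounds}
From now on we work with $u(t)=L^{-1/m}U_N(t/D_N)$ and the correspondingly time-changed filtration $(\cF_t)$. It satisfies
\begin{equation}\label{eq:u}
du=\Delta_NA_N(u)\,dt+dM,\qquad A_N(r)=L^{-1}A(L^{1/m}r),
\end{equation}
where $\int_x\phi M$ is a martingale with quadratic variation $L^{-1}\int_0^t\int_x\phi^2u\,ds$. For every $\eps>0$ one has $|A(r)-r^m|\leq\eps r^m+C_\eps r$. Therefore
\begin{equation}\label{eq:AN}
|A_N(r)-r^m|\leq\eps_N(r+r^m),\qquad\eps_N\to0.
\end{equation}

We set $\varrho=1/L$ in the situation of Theorem \ref{thm:main}, and $\varrho=1$ in that of Theorem \ref{thm:hydro}. Since $g_1\lesssim L$, in both cases
\[
\int_xu(0)+\int_xu(0)Gu(0)\lesssim\varrho .
\]
The process $\varrho^{-1}\int_xu$ is a martingale whose quadratic variation grows at rate $(\varrho L)^{-1}\leq1$ times its value. Hence, for $1\leq r<\infty$,
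\begin{equation}\label{eq:mass}
\E\sup_{t\leq T}\int_x(Gu)^r\lesssim\E\sup_{t\leq T}\Big(\int_xu\Big)^r\lesssim\varrho^r.
\end{equation}
In particular $u$ has all moments for fixed $N$, and the stochastic integrals below are true martingales.

Fix an interval $I=[t_0,t_1]\subset(0,T]$. For random fields on $\R\times\T_N$ we use the norms
\[
\|f\|_r^r=\varrho^{-1}\,\E\int_\R\int_x|f|^r\,dt.
\]
Inside these norms and inside space-time convolutions, $u$ and the processes of Section \ref{sec:linear} are set equal to zero for $t\notin I$. Constants may depend on $I$.

\begin{lemma}\label{lem:moments}
(i) The function $\cE(t)=\varrho^{-1}\E\int_xu\,Gu$ satisfies $\cE(0)\lesssim1$ and
\[
\cE'(t)+\varrho^{-1}\E\int_xu^{m+1}\lesssim1\qquad\text{on }[0,T].
\]
(ii) For all $1\leq r<\infty$ one has $\|u\|_r\lesssim1$ and $\|A_N(u)-u^m\|_r\to0$.
\end{lemma}
\begin{proof}
It\^o's formula gives
\begin{equation}\label{eq:energy}
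\cE'=\varrho^{-1}\E\int_x\Big(2A_N(u)(Gu-u)+\frac{g_1}Lu\Big).
\end{equation}
By \eqref{eq:AN} and Young's inequality, the integrand is at most $-u^{m+1}+C(u+(Gu)^2+(Gu)^{m+1})$. So (i) follows from \eqref{eq:mass}.

For (ii), define for $\ell\geq1$ and $f:\T_N\to\R$
\[
J_\ell(f)=\max_{\phi\geq0}\int_x\Big((f-\ell)\phi-\frac12\phi(1-\Delta_N)\phi\Big),
\]
so that $0\leq J_\ell(f)\leq\frac12\int_x(f-\ell)_+^2$. The maximiser $\phi$ is unique, is Lipschitz in $f$, and is the gradient of $J_\ell$. It satisfies $(1-\Delta_N)\phi\geq f-\ell$, with equality on $O=\{\phi>0\}$. Outside $O$ we therefore have $\Delta_N\phi\geq0$ and $f\leq\ell$. Let $f\geq0$. Then $\phi\leq Gf$ by the maximum principle.

Since $A_N$ is monotone, $\int_xA_N(\ell+\phi)\Delta_N\phi\leq0$. Consequently,
\begin{equation}\label{eq:drift}
\int_xA_N(f)\Delta_N\phi\leq\int_x\big(A_N(f)-A_N(\ell+\phi)\big)\Delta_N\phi\leq-c\int_xf^{m+1}1_{f\geq4(\ell\vee Gf)}.
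\end{equation}
Indeed, the middle integrand is non-positive outside $O$, and also on $O$, where $\Delta_N\phi=\ell+\phi-f$. The set in the indicator lies in $O$, and on it $\ell+\phi\leq f/2$ and $f\geq4$, so \eqref{eq:AN} gives the stated bound.

Next, summing the equation for $\phi$ over $O$ shows $\int_x1_O(f-\ell)\geq0$. Hence
\[
\int_x1_Of\leq2\int_x1_O(f-\ell/2)\leq2\int_x(f-\ell/2)_+.
\]
There are finitely many possible sets $O$. So for almost every $f$ the Hessian of $J_\ell$ is the inverse of $1-\Delta_N$ on $O$ with zero exterior values, and the diagonal of its kernel lies between $0$ and $g_11_O$. The It\^o correction of $J_\ell$ along \eqref{eq:u} is thus at most $L^{-1}g_1\int_x(f-\ell/2)_+$. This bound is continuous in $f$. We may therefore use it in It\^o's formula, by first mollifying $J_\ell$ over small non-negative shifts of $f$.

Applying this to $t^kJ_\ell(u(t))$, $k\geq1$, and using \eqref{eq:drift}, we find
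\[
\E\int_0^Tt^k\int_xu^{m+1}1_{u\geq4(\ell\vee Gu)}\,dt\lesssim\E\int_0^Tt^{k-1}\int_xu^21_{u\geq\ell/2}\,dt
\]
uniformly in $\ell\geq1$. Multiply by $\ell^{r-3}$, $r>2$, and integrate over $\ell\geq 1$. Treating the sets $\{u\leq8\}$ and $\{u\leq4Gu\}$ by \eqref{eq:mass}, we obtain
\[
\E\int_0^Tt^k\int_xu^{r+m-1}\,dt\lesssim\varrho+\E\int_0^Tt^{k-1}\int_xu^r\,dt.
\]
By (i), the right-hand side is $O(\varrho)$ for $k=1$, $r=m+1$. Induction gives the first claim in (ii), and \eqref{eq:AN} gives the second.
\end{proof}

\subsection{Linear equations}\label{sec:linear}
For $a>0$, $\lambda\in[1,\infty]$ and $t\in I$, define
\[
Z^a(t)=\int_{t_0}^te^{a(t-s)\Delta_N}dM(s),\qquad
\zeta^{a,\lambda}(t)=\int_{t_0\vee(t-1/\lambda)}^te^{a(t-s)\Delta_N}dM(s).
\]
The point of this definition is that the noise cancels in
\begin{equation}\label{eq:cancel}
\D_t(u-Z^a)=\Delta_N\big(A_N(u)-aZ^a\big).
\end{equation}
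For $\lambda\leq\lambda'$, the variable $(\zeta^{a,\lambda}-\zeta^{a,\lambda'})(t,x)$ is a stochastic integral whose quadratic variation is at most $(\Gamma*u)(t,x)$, where
\begin{equation}\label{eq:Gamma}
\Gamma(\tau,x)=L^{-1}p_{a\tau}(0)\,p_{a\tau}(x)\,1_{1/\lambda'\leq\tau\leq1/\lambda}.
\end{equation}

\begin{lemma}\label{lem:linear}
For $r\geq2$ and $1\leq\lambda\leq\lambda'\leq N^2$, with constants depending on $a$ and $r$,
\[
\|Z^a\|_r+\|\zeta^{a,\lambda}\|_r\lesssim1,\qquad
\|\zeta^{a,\lambda}-\zeta^{a,\lambda'}\|_2^2\lesssim\frac{\log(\lambda'/\lambda)}L,\qquad
\|Z^a-S_\lambda Z^a-\zeta^{a,\lambda}\|_2^2\lesssim\frac1L.
\]
\end{lemma}
\begin{proof}
By \eqref{eq:green}, $\int_0^{T\vee1}p_{a\tau}(0)\,d\tau\lesssim L$ and $\int_{1/\lambda'}^{1/\lambda}p_{a\tau}(0)\,d\tau\lesssim\log(\lambda'/\lambda)$. The first two bounds follow from the Burkholder--Davis--Gundy inequality, Young's convolution inequality and Lemma \ref{lem:moments}. For the third, $\E\int_xu$ is constant in time and of order at most $\varrho$. By It\^o's isometry and Plancherel's identity, the left-hand side is therefore at most a constant times
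\[
\frac1L\sum_n\int_0^\infty e^{-2a\omega_n\tau}\Big(\frac{\omega_n}{\lambda+\omega_n}-1_{\tau<1/\lambda}\Big)^2d\tau\lesssim\frac1L\sum_n\frac\lambda{(\lambda+\omega_n)^2}\lesssim\frac1L.\qedhere
\]
\end{proof}

\subsection{Local averages}\label{sec:averages}
We write $f\approx g$ if $\|f-g\|_1\to0$, and $f\preceq g$ if $\|(f-g)_+\|_1\to0$, as $N\to\infty$. Such a relation holds \emph{on a set} if it holds after multiplication by its indicator. Both relations are preserved by convolution with probability kernels and by multiplication with bounded fields (non-negative ones, in the case of $\preceq$). Since $\varrho\geq1/L$, fields supported in a fixed time interval satisfy
\begin{equation}\label{eq:12}
\|f\|_1\lesssim L^{1/2}\|f\|_2.
\end{equation}

Fix levels $0=q_0<q_1<\dots<q_n<1$, independent of $N$, and put $\Lambda=L^2$. We first choose near each level a scale at which $u$ has little oscillation. The function
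\[
\sigma(\lambda)=\varrho^{-1}\E\int_I\int_xu\,S_\lambda u\,dt
\]
is non-negative, increasing, and bounded by $\|u\|_2^2$. For $\lambda'\leq\lambda$ the Fourier multiplier of $S_\lambda-S_{\lambda'}$ lies in $[0,1]$, so $\|S_\lambda u-S_{\lambda'}u\|_2^2\leq\sigma(\lambda)-\sigma(\lambda')$. Hence, for each $k\geq1$, one of the numbers $N^{2(1-q_k)}\Lambda^{2i}$, $1\leq i\leq L^{1/2}$, which we call $\lambda_k$, satisfies
\begin{equation}\label{eq:gap}
\|S_{\lambda_k}u-S_{\lambda_k/\Lambda^2}u\|_2\to0.
\end{equation}
By Lemma \ref{lem:linear}, \eqref{eq:gap} also holds with any $Z^a$ in place of $u$. Moreover,
\begin{equation}\label{eq:lambda}
\lambda_k=N^{2(1-q_k)+o(1)},\qquad g_{\lambda_k}/(2L)\to q_k.
\end{equation}
We set $s_k=\Lambda/\lambda_k$ for $k\geq1$, and $\lambda_0=\infty$, $S_\infty=\mathrm{id}$.

Fix a smooth probability density $\varphi$ supported in $(-1,1)$. Let $\varphi_k$ be the probability density on $\R\times\T_N$ proportional to $\varphi(t/s_k)\varphi(x_1/\sqrt{s_k})\varphi(x_2/\sqrt{s_k})$. For $j<k$ put $K_{jk}=\varphi_k*\dots*\varphi_{j+1}$. Put also $K_k=K_{0k}$, and let $K_0$ be the Dirac mass. Then $K_k=K_{jk}*K_j$. The kernel $K=K_{jk}$ is supported in the box $\Box_k=\{|t|\leq2s_k,\ |x|_\infty\leq2\sqrt{s_k}\}$, and
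\begin{equation}\label{eq:K}
K\lesssim s_k^{-2},\qquad \|\D_tK\|_{L_1}+\|\Delta_NK\|_{L_1}+\|\nabla_{\mathbf e}K\|_{L_1}^2\lesssim s_k^{-1}.
\end{equation}
The local averages are
\[
X_k=K_k*u,\qquad P_k=K_k*u^m,\qquad H_k=K_k*u^{m+1},\qquad Z_k^a=K_k*Z^a.
\]
By Jensen's inequality, $P_k\geq X_k^m$.

Note that $s_kL\to0$. By H\"older's inequality, the restriction of a field bounded in $\|\cdot\|_4$ to times within $O(s_k)$ of $\D I$ tends to zero in $\|\cdot\|_1$ and $\|\cdot\|_2$. We discard such boundary layers without further comment.

\begin{lemma}\label{lem:flat}
For $k\geq1$ and $e\in\{u,Z^a\}$ one has $\sup_{h\in\Box_k}\|S_{\lambda_k}e(\cdot+h)-K_k*e\|_2\to0$.
\end{lemma}
\begin{proof}
In both cases $de=\Delta_Nf\,dt+dM$ on $I$, with $\|f\|_2\lesssim1$. Let $\lambda=\lambda_k/\Lambda^2$, so that $\lambda s_k\to0$. We have $\|\nabla_{\mathbf e}S_\lambda e\|_2\lesssim\lambda^{1/2}$ and
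\[
dS_\lambda e=\lambda(S_\lambda f-f)\,dt+dS_\lambda M.
\]
By \eqref{eq:green}, increments of $S_\lambda M$ over times $O(s_k)$ have squared norm $O(\lambda s_k/L)$. Thus $\|S_\lambda e(\cdot+h)-S_\lambda e\|_2\to0$ uniformly in $h\in\Box_k$. By \eqref{eq:gap} the same is true for $S_{\lambda_k}e$. It remains to observe that $K_k*(S_{\lambda_k}e-e)=(\Delta_NK_k)*G_{\lambda_k}e$ has norm $O(\Lambda^{-1})$.
\end{proof}

\begin{lemma}\label{lem:divcurl}
For $0\leq k\leq n$ and $a>0$,
\begin{align}
H_k&\approx X_kP_k+q_kX_k,\label{eq:dc1}\\
K_k*\big((u-Z^a)(u^m-aZ^a)\big)&\approx(X_k-Z_k^a)(P_k-aZ_k^a).\label{eq:dc2}
\end{align}
\end{lemma}
\begin{proof}
The case $k=0$ is trivial, so let $k\geq1$ and drop this index. Let $(e,f,\theta)$ be either $(u,A_N(u),1)$ or $(u-Z^a,A_N(u)-aZ^a,0)$. By \eqref{eq:u} and \eqref{eq:cancel}, $de=\Delta_Nf\,dt+\theta\,dM$. Put $\Phi=G_\lambda e$. Then
\[
\Delta_N\Phi=S_\lambda e-e,\qquad e\,S_\lambda f-f\,S_\lambda e=\Phi\,\Delta_NS_\lambda f-(S_\lambda f)\Delta_N\Phi .
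\]
For a space-time point $z$ outside the boundary layers, let $\chi=K(z-\cdot)$. It\^o's formula and these identities give
\begin{align*}
d\int_x\chi e\Phi&=\int_x\Big(2\chi f(S_\lambda e-e)+\theta\frac{g_\lambda}L\chi u\Big)dt\\
&\quad+\int_x\Big(e\Phi\,\D_t\chi+(f+S_\lambda f)[\Delta_N,\chi]\Phi\Big)dt+\theta\int_x\big(\chi\Phi+G_\lambda(\chi e)\big)dM.
\end{align*}
Integrate in time, so that the left-hand side vanishes, and view each term as a field in $z$.

We have $\|\Phi\|_2\lesssim\lambda^{-1}$ and $\|\nabla_{\mathbf e}\Phi\|_2\lesssim\lambda^{-1/2}$. By \eqref{eq:comm} and \eqref{eq:K}, the first term in the second line is $O((s\lambda)^{-1/2})=O(\Lambda^{-1/2})$ in $\|\cdot\|_1$. The stochastic integral is present only for $e=u$. By It\^o's isometry and Jensen's inequality for $S_\lambda$, its squared $\|\cdot\|_2$-norm is at most a constant times
\[
L^{-1}\lambda^{-2}\|K\|_{L_2}^2\|u\|_3^3\lesssim L^{-1}\Lambda^{-2}.
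\]
It is therefore negligible by \eqref{eq:12}. Using \eqref{eq:lambda} and then Lemma \ref{lem:flat}, we conclude that
\[
K*(ef)\approx K*(f\,S_\lambda e)+\theta qX\approx(K*f)(K*e)+\theta qX.
\]
Lemma \ref{lem:moments} (ii) allows us to replace $A_N(u)$ by $u^m$.
\end{proof}

We now compare two levels $j<k$. Given a point $z$, let $\av{\cdot}$ denote integration over a second point $\tilde z$ with density $K_{jk}(z-\tilde z)$. The result is a random field in $z$. We abbreviate
\begin{equation}\label{eq:abbr}
\begin{gathered}
(X,P,H)=(X_k,P_k,H_k)(z),\qquad(\tX,\tP)=(X_j,P_j)(\tilde z),\\
y=\tX-X,\qquad Z=Z_j^a(\tilde z)-Z_k^a(z).
\end{gathered}
\end{equation}
Then $\av y=\av Z=0$ and $\av\tP=P$ hold exactly.

\begin{corollary}\label{cor:facts}
Let $a>0$, $\delta=q_k-q_j$, $2\leq r\leq2m+2$ and $R\geq1$. Then
\begin{gather}
\av{y\tP}\approx\delta X,\qquad\av{(y-Z)(\tP-aZ)}\approx0,\label{eq:two}\\
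\av{|Z|^r}\preceq C_R(\delta/a)^{r/2}X\quad\text{and}\quad H\preceq C_RX\qquad\text{on }\{X\leq R\},\label{eq:Zr}
\end{gather}
where $C_R$ depends only on $m$ and $R$.
\end{corollary}
\begin{proof}
To get \eqref{eq:two}, convolve \eqref{eq:dc1} and \eqref{eq:dc2} at level $j$ with $K_{jk}$, and subtract the same relations at level $k$. Since $Ru^m\leq\frac12u^{m+1}+C_Ru$, on $\{X\leq R\}$ we have $XP\leq\frac12H+C_RX$. So the bound on $H$ follows from \eqref{eq:dc1}.

Put $\zeta=\zeta^{a,\lambda_k}-\zeta^{a,\lambda_j}$. Lemmas \ref{lem:flat} and \ref{lem:linear} give $\av{|Z-\zeta(\tilde z)|^2}\approx0$. All higher moments are bounded, so also $\av{|Z-\zeta(\tilde z)|^r}\approx0$. It therefore suffices to estimate $K_{jk}*|\zeta|^r$.

Let $\Gamma$ be the kernel \eqref{eq:Gamma} belonging to $\zeta$. By \eqref{eq:green} and \eqref{eq:lambda}, its mass $\gamma$ is at most $C\delta/a+o(1)$, with an absolute constant $C$. Set $V=|\zeta|^r-C_r1_I(\Gamma*u)^{r/2}$, where $C_r$ is the Burkholder--Davis--Gundy constant. The conditional form of that inequality gives
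\[
V(t,x)\leq V^\circ(t,x):=V(t,x)-\E\big[V(t,x)\,\big|\,\cF_{t-1/\lambda_k}\big].
\]
The field $V^\circ$ is bounded in $\|\cdot\|_2$, and its values at times more than $1/\lambda_k$ apart are orthogonal in $L_2(\Omega)$. The time marginal of $K_{jk}$ is $O(1/s_k)$. Hence $\|K_{jk}*V^\circ\|_2^2\lesssim(s_k\lambda_k)^{-1}=L^{-2}$, and $K_{jk}*V^\circ\approx0$ by \eqref{eq:12}. With Jensen's inequality we obtain
\[
K_{jk}*|\zeta|^r\preceq C_r\gamma^{r/2}\,K_{jk}*(\Gamma/\gamma)*u^{r/2}.
\]
Under both probability kernels $\Gamma/\gamma$ and $K_j$, the mean of $|t|+|x|^2$ is $o(s_k)$. By \eqref{eq:K}, this implies $\|K_{jk}*(\Gamma/\gamma)-K_k\|_{L_1}\to0$. Finally, $K_k*u^{r/2}\leq X+H$, and the claim follows from the bound on $H$.
\end{proof}

\section{Renormalisation of the nonlinearity}\label{sec:flux}
Both main theorems rest on the next result, which expresses the averages of $u^m$ through those of $u$.

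\begin{theorem}\label{thm:replace}
Let $\kappa^{-1}\geq4$ be an integer. There are levels $0=q_0<\dots<q_n=1-\kappa$ such that
\[
\limsup_{N\to\infty}\|P_n-F(X_n)\|_1\leq C\kappa,
\]
where $C$ does not depend on $\kappa$.
\end{theorem}

The proof uses two deterministic inequalities. In them, $X,\tX,\tP\geq0$ and $Z$ are real numbers, $B(r)=\alpha F(\beta r)$ with $\alpha,\beta>0$, and
\[
y=\tX-X,\quad w=\tP-B(X),\quad b=B'(X),\quad\mu_0=\frac{B''(X)}{2b},\quad\Theta_\mu=w-by-\mu yw.
\]
If $X>0$ and $\mu=b/B(X)$, then $\Theta_\mu=\tP(1-by/B(X))-B(X)$. Since $1/B$ lies above its tangent at $X$, we get the first inequality:
\begin{equation}\label{eq:hyperbola}
\Theta_{b/B(X)}\leq0\qquad\text{whenever }\tP\leq B(\tX),
\end{equation}
with strict inequality if $y\neq0$. The second one has the sharp coefficient $\mu_0$ in front of $yw$.

\begin{lemma}\label{lem:pointwise}
Let $(\alpha,\beta)$ range over a compact subset of $(0,\infty)^2$, let $R,C_0\geq1$, and fix a sign $\pm$. There are a constant $C$ and a bounded measurable function $\mu_1=\mu_1(\alpha,\beta,X)$ with the following property. If $X\leq R$, $|a-b|\leq\delta\leq1$, and
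\begin{equation}\label{eq:region}
\tX^m\leq\tP\leq C_0(1+\tX^m),\qquad\pm\big(\tP-B(\tX)\big)\leq0,
\end{equation}
then, for all $Z\in\R$, the quantity $E=w-by-\mu_0yw-\mu_1(y-Z)(w-aZ)$ satisfies
\[
\pm E\leq C\big(\delta^2Z^2+|Z|^3+|Z|^{2m+2}\big).
\]
\end{lemma}
\begin{proof}
All constants below are uniform in $(\alpha,\beta,X)$. For $y\geq-X$, put
\[
w_0=B(X+y)-B(X),\qquad\Xi(y)=\frac{w_0-by}{yw_0},\qquad\Xi(0)=\mu_0.
\]
The function $\Xi$ is jointly continuous in all variables, $\Xi\geq0$, and $\Xi\leq1/y$ for $y>0$. Also,
\[
yw_0\gtrsim y^2+|y|^{m+1},\qquad\Theta_\mu|_{w=w_0}=yw_0(\Xi-\mu).
\]

\emph{Step 1.} We choose a bounded $\mu$ such that $\mu_1:=\mu-\mu_0$ satisfies $\pm\mu_1\geq c>0$, and such that for each $\eta>0$
\begin{equation}\label{eq:far}
\pm\Theta_\mu\leq-c_\eta(1+|y|)^{m+1}\qquad\text{if }|y|\geq\eta\text{ and \eqref{eq:region} holds.}
\end{equation}

For the lower sign take $\mu=-1/R$. Then $1-\mu y\geq0$ and $w\geq w_0$, so $\Theta_\mu\geq yw_0/R$.

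For the upper sign, note that $B(X)\Xi(y)<b$. This is trivial if $X=0$. If $X>0$, it follows from \eqref{eq:hyperbola} for $y\neq0$, and from $(1/B)''>0$ for $y=0$. By compactness and $\Xi\leq1/y$, there is $c>0$ such that $\mu=c+\sup_y\Xi$ satisfies $\mu B(X)\leq b-c$. If $\mu y\leq1$, then $w\leq w_0$ gives $\Theta_\mu\leq-cyw_0$. If $\mu y>1$, then $w\geq y^m-B(X)$ gives
\[
\Theta_\mu\leq-(\mu y-1)y^m-cy.
\]
As $\mu$ is bounded above and away from zero, \eqref{eq:far} follows.

\emph{Step 2.} We have $E=\Theta_\mu+\mu_1Z(w+ay-aZ)$. Suppose that $|y|,|Z|\leq\eta$. For small $\eta$, the coefficient $1-\mu y+\mu_1Z$ of $w$ in $E$ is positive. It is then enough to bound $\pm E$ at $w=w_0$. With $e=y-Z$, Taylor's formula gives
\[
w_0-by-\mu_0yw_0=O(|y|^3),\qquad w_0-aZ=be+O(y^2+\delta|Z|).
\]
Hence
\[
\pm E\leq-cbe^2+C\big(|e|^3+|Z|^3+\delta|e||Z|\big)\leq C'\big(|Z|^3+\delta^2Z^2\big),
\]
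once $\eta$ is small enough. We fix such an $\eta$.

\emph{Step 3.} By \eqref{eq:region}, $|E-\Theta_\mu|\lesssim|Z|\big((1+|y|)^m+|Z|\big)$. Together with \eqref{eq:far}, this gives an $\eta'\in(0,\eta]$ such that $\pm E\leq0$ when $|y|\geq\eta$ and $|Z|\leq\eta'$. In the remaining case $|Z|\geq\eta'$, we use $\pm\Theta_\mu\leq C-c(1+|y|)^{m+1}$ and Young's inequality to get $\pm E\lesssim1+|Z|^{m+1}\lesssim|Z|^{2m+2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:replace}]
We take $q_k=k\delta$, where $\kappa/\delta$ is a large integer chosen in Step 3. Constants in Steps 1--3 may depend on $\kappa$, but not on $\delta$.

\emph{Step 1: the degeneracy disappears.} Let $k$ be the index with $q_k=\kappa$. We claim that
\begin{equation}\label{eq:nondeg}
c_0X_k\preceq P_k
\end{equation}
for some $c_0=c_0(m,\kappa)\in(0,1]$. On $\{X_k\geq1\}$ this follows from $P_k\geq X_k^m$. On $\{X_k\leq1\}$ we use Corollary \ref{cor:facts} with $j=0$, so that $\tX=u$ and $\tP=u^m$. Subtracting the relations \eqref{eq:two} gives
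\[
\kappa X\approx\av{Zu^m}+a\av{yZ-Z^2}\leq\av{Zu^m}+a\av{y^2}.
\]
Here $\av{y^2}\leq\av{u^2}\leq X+H\preceq CX$. Fixing $a$ small, we get $\frac\kappa2X\preceq\av{|Z|u^m}$. By Young's inequality with weights $\frac1{2m+2},\frac m{2m+2},\frac12$, for any $\eta>0$,
\[
|Z|u^m\leq\eta\big(|Z|^{2m+2}+u^{m+1}\big)+C_\eta u^m.
\]
Thus $\frac\kappa2X\preceq C\eta X+C_\eta P$ by \eqref{eq:Zr}, and \eqref{eq:nondeg} follows on taking $\eta$ small.

\emph{Step 2: barriers.} Define
\[
B_q^+=e^{\kappa q}F_{q+\kappa}\quad(0\leq q\leq1),\qquad B_q^-=e^{-\kappa q}F_{q-\kappa+\eps}\quad(\kappa\leq q\leq1).
\]
Using \eqref{eq:Fq}, we choose $\eps\in(0,\kappa]$ so small that
\[
B_\kappa^-(r)\leq e^{-\kappa^2}r^m+(1-e^{-\kappa^2})c_0r.
\]
The barriers form a compact family of the type in Lemma \ref{lem:pointwise}. They satisfy $cr\leq B_q^\pm(r)\leq C_0(1+r^m)$ and $B_q^+(r)\geq r^m$. The operator $\cQ$ is unchanged when its argument is multiplied by a constant, so \eqref{eq:Fq} gives
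\[
\pm\big(\D_qB_q^\pm-\cQ B_q^\pm\big)\geq\kappa B_q^\pm.
\]
Let $R=(3m/\kappa)^{1/m}$. Since the barriers are smooth and vanish at $r=0$, we obtain
\begin{equation}\label{eq:small}
\pm\big(B_{q+\delta}^\pm-B_q^\pm-\delta\cQ B_q^\pm\big)(r)\geq(c\delta-C\delta^2)r\qquad\text{for }r\leq R.
\end{equation}
The choice of $R$ and \eqref{eq:Fq} also give
\begin{equation}\label{eq:large}
B_{q+\delta}^+(r)\geq B_q^+(r)+m\delta,\qquad B_{q+\delta}^-(r)\leq B_q^-(r)\qquad\text{for }r\geq R.
\end{equation}

\emph{Step 3: induction over the scales.} We show that, for small $\delta$,
\begin{equation}\label{eq:trap}
P_k\preceq B_{q_k}^+(X_k)\quad\text{for all }k,\qquad B_{q_k}^-(X_k)\preceq P_k\quad\text{if }q_k\geq\kappa.
\end{equation}
The upper bound holds for $k=0$. The lower bound holds for $q_k=\kappa$, by \eqref{eq:nondeg} and the choice of $\eps$. We run the induction first for the upper sign and then for the lower sign.

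Assume the bound at level $j=k-1$, put $B=B_{q_j}^\pm$, and use the notation \eqref{eq:abbr}. Define
\[
\hat P^+=P_j\wedge B_{q_j}^+(X_j),\qquad\hat P^-=\hat P^+\vee B_{q_j}^-(X_j).
\]
The pair $(X_j,\hat P^\pm)$ satisfies \eqref{eq:region} everywhere. By the induction hypothesis and Lemma \ref{lem:moments}, $\hat P^\pm-P_j$ tends to zero in $\|\cdot\|_1$ and $\|\cdot\|_2$. Replacing $\tP$ by $\hat P^\pm(\tilde z)$ changes $E$, or $\Theta_\mu$ with bounded $\mu$, by at most
\[
C|\hat P^\pm-P_j|(\tilde z)\,(1+|y|+|Z|).
\]
The average of this error is $\approx0$ by the Cauchy--Schwarz inequality. We may therefore apply the pointwise inequalities to $\tP$ itself, provided we write $\preceq$ after averaging.

Consider first the set $\{X\leq R\}$. Fix a finite $\delta$-net of the range of $B'$ on $[0,R]$, and let $a=a(z)$ be a point of the net closest to $B'(X)$. As the net is finite, Corollary \ref{cor:facts} remains valid for this choice. The quantities $a,b,\mu_0,\mu_1$ and $B(X)$ are bounded and do not depend on $\tilde z$. Using $\av y=\av Z=0$ and \eqref{eq:two}, we find
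\[
\av E=P-B(X)-\mu_0\av{y\tP}-\mu_1\av{(y-Z)(\tP-aZ)}\approx P-B(X)-\delta\cQ B(X).
\]
Since $a\geq c$, Lemma \ref{lem:pointwise} and \eqref{eq:Zr} give $\pm\av E\preceq C\delta^{3/2}X$. By \eqref{eq:small},
\[
\pm\big(P-B_{q_k}^\pm(X)\big)\preceq(C\delta^{3/2}-c\delta)X.
\]
We fix $\delta$ so small that the right-hand side is non-positive.

On $\{X>R\}$, for the upper sign we average \eqref{eq:hyperbola}. There $b/B(X)\leq m/X\leq m$, so
\[
P\preceq B(X)+\frac b{B(X)}\av{y\tP}\preceq B(X)+m\delta.
\]
For the lower sign, convexity gives $B(X)\leq\av{B(\tX)}\preceq P$. In both cases \eqref{eq:large} completes the induction step.

\emph{Step 4.} The function $F_q/q$ is non-increasing in $q$. Hence
\[
e^{-\kappa}(1-2\kappa)F\leq B_{1-\kappa}^-,\qquad B_{1-\kappa}^+\leq e^\kappa F.
\]
Since $\|F(X_n)\|_1\lesssim\|u\|_1+\|u^m\|_1\lesssim1$ uniformly in $\kappa$, the theorem follows from \eqref{eq:trap}.
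\end{proof}

\section{Proof of Theorems \ref{thm:main}--\ref{thm:hydro}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Here $\varrho=1/L$ and $Y_t^N(\phi)=L\int_xu(t)\phi$. For smooth $\phi$, \eqref{eq:u} reads
\begin{equation}\label{eq:MP}
Y_t^N(\phi)=Y_0^N(\phi)+L\int_0^t\int_xA_N(u)\Delta_N\phi\,ds+M_t^N(\phi),
\end{equation}
where $M^N(\phi)$ is a continuous martingale with quadratic variation $\int_0^tY_s^N(\phi^2)\,ds$.

\emph{Tightness:} By \eqref{eq:mass}, all moments of $\sup_{t\leq T}Y_t^N(1)$ are bounded in $N$. Thus $M^N(\phi)$ has bounded moments and is tight by Kolmogorov's criterion. H\"older's inequality gives
\begin{equation}\label{eq:holder}
L\int_{t'}^t\int_xu^m\,ds\leq\Big((t-t')\sup_{s\leq T}Y_s^N(1)\Big)^{1/m}\Big(L\int_0^T\int_xu^{m+1}\,ds\Big)^{1-1/m}.
\end{equation}
By Lemma \ref{lem:moments} (i) and \eqref{eq:AN}, the drift in \eqref{eq:MP} is therefore tight in $C([0,T])$. As $\T^2$ is compact, $(Y^N)$ is tight in $C([0,T];\mathcal M)$.

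\emph{The drift:} We claim that, for each $t\in(0,T]$,
\begin{equation}\label{eq:BG}
\E\Big|L\int_0^t\int_x\big(A_N(u)\Delta_N\phi-\nu_mu\,\Delta\phi\big)ds\Big|\to0.
\end{equation}
By \eqref{eq:holder}, the interval $[0,t_0]$ contributes $O(t_0^{1/m})$ uniformly in $N$. So it suffices to treat $I=[t_0,t]$ for fixed $t_0>0$. Take the levels from Theorem \ref{thm:replace}. By Lemma \ref{lem:moments} (ii), the smoothness of $\phi$, and $s_n\to0$, the contribution of $I$ is at most
\[
C\|P_n-\nu_mX_n\|_1+o(1)\leq C\kappa+C\|F(X_n)-\nu_mX_n\|_1+o(1).
\]

It remains to see that $X_n$ is small on most of the mass. By \eqref{eq:mass}, $\|Gu\|_2^2\lesssim\varrho\to0$. Lemma \ref{lem:moments} (ii) then shows that the integral of $\cE$ over any compact subinterval of $(0,T]$ tends to zero. Since $\cE\geq0$ and $\cE'\leq C$, it follows that $\cE(t_0)\to0$. Integrating \eqref{eq:energy} over $I$, and using $g_1/L\to2$, we get
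\[
\|u^{m+1}\|_1\leq\|u\|_1+o(1).
\]
Therefore, by \eqref{eq:dc1},
\[
\|X_n^{m+1}\|_1\leq\|X_nP_n\|_1=\|u^{m+1}\|_1-(1-\kappa)\|u\|_1+o(1)\leq C\kappa+o(1).
\]
For every $\eta>0$ we have $|F(r)-\nu_mr|\leq\eta r+C_\eta r^{m+1}$. Letting $N\to\infty$, $\kappa\to0$ and $\eta\to0$, in this order, proves \eqref{eq:BG}.

\emph{Identification:} The processes $M^N(\phi)$ and $M^N(\phi)^2-\int_0^\cdot Y_s^N(\phi^2)\,ds$ are martingales with uniformly bounded second moments. By \eqref{eq:MP} and \eqref{eq:BG}, every limit point of $(Y^N)$ satisfies Definition \ref{def:SBM} with $\nu=\nu_m$. Uniqueness in law finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hydro}]
Now $\varrho=1$. The smooth solution $v\geq0$ exists because $F$ is smooth and $F'\geq\nu_m$. Put $e=u-v$ on $\T_N$. Then $e(0)=0$ and
\[
de=\Delta_N\big(A_N(u)-F(v)\big)dt+O(N^{-2})\,dt+dM.
\]
In particular, $\sup_{t\leq T}|\int_xe|\to0$ in every $L_r(\Omega)$.

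Let $G_0$ be the operator that inverts $-\Delta_N$ on functions of mean zero and annihilates constants. Its kernel has the value $2L+O(1)$ at the origin. It\^o's formula, \eqref{eq:AN} and Lemma \ref{lem:moments} (i) give
\[
\frac12\E\int_xe(t)G_0e(t)=\E\int_0^t\int_x\Big(u-\big(u^m-F(v)\big)(u-v)\Big)ds+o(1).
\]
The integrand is bounded from above, so $[0,t_0]$ contributes at most $Ct_0$. On $I=[t_0,t]$ we take the levels from Theorem \ref{thm:replace} and apply \eqref{eq:dc1} to the term $u^{m+1}$. The other terms are affine in $u$ and $u^m$ with smooth coefficients, so in them $u$ and $u^m$ may be replaced by $X_n$ and $P_n$. Up to $o(1)$, the contribution of $I$ is
\[
\E\int_I\int_x\Big(\kappa X_n-\big(P_n-F(v)\big)(X_n-v)\Big)ds\leq C\kappa+C\|P_n-F(X_n)\|_2,
\]
where we used that $F$ is increasing. By Theorem \ref{thm:replace} and interpolation between $\|\cdot\|_1$ and $\|\cdot\|_4$, this is at most $C\kappa^{1/3}+o(1)$. Letting $N\to\infty$, $\kappa\to0$ and $t_0\to0$, in this order, yields $\E\int_xe(t)G_0e(t)\to0$. Together with the convergence of $\int_xe$, this proves the theorem.
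\end{proof}

\begin{thebibliography}{BFLR25}

\bibitem[ABK24]{ABK24} S. Armstrong, A. Bou-Rabee, and T. Kuusi. Superdiffusive central limit theorem for a Brownian particle in a critically-correlated incompressible random drift. arXiv:2404.01115.

\bibitem[BS91]{BS91} G. Barles and P. E. Souganidis. Convergence of approximation schemes for fully nonlinear second order equations. \emph{Asymptotic Anal.} 4 (1991), 271--283.

\bibitem[BFLR25]{BFLR25} M. Bernard, A. A. Fedorenko, P. Le Doussal, and A. Rosso. The stochastic porous medium equation in one dimension. arXiv:2501.10975.

\bibitem[CKM26]{CKM26} G. Cannizzaro, T. Klose, and Q. Moulard. Superdiffusive central limit theorem for a class of driven diffusive systems at the critical dimension. arXiv:2601.05945.

\bibitem[CMT25]{CMT25} G. Cannizzaro, Q. Moulard, and F. Toninelli. Superdiffusive central limit theorem for the stochastic Burgers equation at the critical dimension. arXiv:2501.00344.

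\bibitem[CSZ17]{CSZ17} F. Caravenna, R. Sun, and N. Zygouras. Universality in marginally relevant disordered systems. \emph{Ann. Appl. Probab.} 27 (2017), 3050--3112.

\bibitem[CDP00]{CDP00} J. T. Cox, R. Durrett, and E. A. Perkins. Rescaled voter models converge to super-Brownian motion. \emph{Ann. Probab.} 28 (2000), 185--234.

\bibitem[DGG19]{DGG19} K. Dareiotis, M. Gerencs\'er, and B. Gess. Entropy solutions for stochastic porous media equations. \emph{J. Differential Equations} 266 (2019), 3732--3763. arXiv:1803.06953.

\bibitem[DGG21]{DGG21} K. Dareiotis, M. Gerencs\'er, and B. Gess. Porous media equations with multiplicative space-time white noise. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 57 (2021), 2354--2371. arXiv:2002.12924.

\bibitem[DH79]{DH79} D. A. Dawson and K. J. Hochberg. The carrying dimension of a stochastic measure diffusion. \emph{Ann. Probab.} 7 (1979), 693--703.

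\bibitem[DGr24]{DG24} A. Dunlap and C. Graham. Edwards--Wilkinson fluctuations in subcritical 2D stochastic heat equations. arXiv:2405.09520.

\bibitem[DGu22]{DG22} A. Dunlap and Y. Gu. A forward-backward SDE from the 2D nonlinear stochastic heat equation. \emph{Ann. Probab.} 50 (2022), 1204--1253.

\bibitem[FG24]{FG24} B. Fehrman and B. Gess. Well-posedness of the Dean--Kawasaki and the nonlinear Dawson--Watanabe equation with correlated noise. \emph{Arch. Ration. Mech. Anal.} 248 (2024), Paper No. 20.

\bibitem[MR93]{MR93} S. M\'el\'eard and S. Roelly. Interacting measure branching processes. Some bounds for the support. \emph{Stochastics Stochastics Rep.} 44 (1993), 103--121.

\bibitem[Mur78]{Mur78} F. Murat. Compacit\'e par compensation. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} 5 (1978), 489--507.

\bibitem[Per02]{Per02} E. Perkins. Dawson--Watanabe superprocesses and measure-valued diffusions. In \emph{Lectures on Probability Theory and Statistics (Saint-Flour, 1999)}, Lecture Notes in Math. 1781, Springer, 2002.

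\bibitem[Tar79]{Tar79} L. Tartar. Compensated compactness and applications to partial differential equations. In \emph{Nonlinear Analysis and Mechanics: Heriot--Watt Symposium, Vol. IV}, Pitman, 1979, 136--212.

\bibitem[YW71]{YW71} T. Yamada and S. Watanabe. On the uniqueness of solutions of stochastic differential equations. \emph{J. Math. Kyoto Univ.} 11 (1971), 155--167.

\end{thebibliography}

\end{document}
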